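# Resonances and Winding Numbers in the Pitch Shift of Complex Sounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the resonances of an arbitrary weakly forced limit-cycle oscillator driven by a frequency-shifted complex tone. When the shift is large compared with the forcing, we prove the Farey rule on which the nonlinear theory of residue pitch rests, with explicit widths. When the shift is small, that rule gives way to an exact law in which the slope of the pitch shift is zero or a unit fraction. Averaged over a bank of oscillators, this law yields a second pitch-shift effect that persists at high harmonic numbers.

---

A vowel or a bowed note contains many frequencies, yet we hear it at a single pitch, which a listener can match with a pure tone. How the auditory system arrives at this one number has been disputed since the nineteenth century. The answer has been sought in the nonlinearity of the ear [1], in central pattern matching [2], in the timing of nerve impulses [3], and, by Cartwright, González, and Piro, in the resonances of a forced oscillator [4]. The last proposal is attractive because it is meant to hold for any oscillator, but its central step has rested on simulations and circuit experiments. Here we prove that step for weak forcing, show that it does not govern small frequency shifts, and derive the law that does.

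The test case is the *residue*. A tone made of a few successive harmonics $k\omega_0,(k+1)\omega_0,\ldots$ is heard at $\omega_0$, although it contains nothing at that frequency. Helmholtz identified this pitch with the difference tone. If every partial is raised by the same amount $\Delta$, however, the difference tone stays put while the pitch moves along a line $P=\omega_0+s\Delta$ [5,6]. Roughly, $s=1/n$, where $n$ is the harmonic number of the central partial. This is the first pitch-shift effect. More precisely, $s=(1+b)/n$ with $b>0$, and the pitch falls when the partials are spread about a fixed center. These two observations make up the second effect.

Reference [4] takes the two lowest partials $\omega_k$ and $\omega_{k+1}$ and identifies the pitch with the three-frequency resonance $(\omega_k+\omega_{k+1})/(2k+1)$, so that $s=1/(k+\frac12)$. This is the daughter of the parent lockings $\omega_k/k$ and $\omega_{k+1}/(k+1)$. It was chosen as the widest plateau between them, following the conjecture that such plateaus are ordered by a Farey tree [7]. Ghost stochastic resonance in a threshold device later gave $s=1/[k+(N-1)/2]$ for $N$ equal partials [8]. For three partials these laws have $b=1/(2n-1)$ and $b=0$, respectively. The larger excess found at high harmonic numbers is ascribed to combination tones [9], and has been reproduced in simulations of the cochlea [10].

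We obtain below the widths of the plateaus in the Farey tree, a bound that confines the whole tree to a window that closes with $\Delta$, and the staircase of slopes that remains near $\Delta=0$. The tools are phase reduction [11], averaging, and comparison of solutions. The relation between the order of a resonance and its width goes back to Arnold [12]. Quantized rotation under a slow cycle is known for slow–fast flows on the torus [13], and for an Adler equation with one overtone, where it is also nonreciprocal [14]. To our knowledge, the widths and the staircase found here are new.

Consider the oscillator

$$\dot{\mathbf x}=\Omega\,\mathbf F(\mathbf x)+\epsilon\,\mathbf G(\mathbf x)S(t),\qquad S(t)=\mathrm{Re}\sum_j a_je^{-i\omega_jt},\qquad \omega_j=j\omega_0+\Delta .$$

The functions $\mathbf F$ and $\mathbf G$ are smooth, in any dimension, and $\mathbf F$ has a hyperbolic attracting cycle of period $2\pi$. The sum runs over finitely many positive integers. The natural frequency is $\Omega=\omega_0+\delta$, and we assume throughout that $|\delta|\le\omega_0/4$ and $|j\Omega-\omega_j|\le\omega_0/2$ for each partial.

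Near the cycle there is a smooth asymptotic phase $\vartheta(\mathbf x)$ with $\nabla\vartheta\cdot\mathbf F=1$ [11]. Orbits that start near the cycle end up within $O(\epsilon)$ of it, so

$$\dot\vartheta=\Omega+\epsilon Z(\vartheta)S(t)+O(\epsilon^2),$$

where $Z=\sum Z_je^{ij\vartheta}$ is $\nabla\vartheta\cdot\mathbf G$ on the cycle. The response frequency $P$ is the long-time limit of $\vartheta/t$. A *plateau* is the set of $\delta$ on which $P$ takes a given value. Put

$$\phi=\vartheta-\omega_0t-\epsilon\,\mathrm{Re}\sum_j\sum_{j'\ne j}\frac{Z_{j'}a_j\,e^{i(j'\vartheta-\omega_jt)}}{i(j'\Omega-\omega_j)} .$$

Every divisor has modulus at least $\omega_0/4$. Differentiation gives $\dot\phi=f(\phi,\theta)+O(\epsilon^2)$, with $\theta=\Delta t$ and

$$f=\delta-\mathrm{Re}\left[Q(e^{i\phi})e^{-i\theta}\right],\qquad Q(z)=\sum_jc_jz^j,\qquad c_j=-\epsilon Z_ja_j. \tag{1}$$

Thus the oscillator and the sound enter through a single polynomial.

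The reduced equation $\dot\phi=f$ is a flow on the torus. Its rotation number $\rho=\lim\phi/t$ is the same for all orbits, and is continuous and nondecreasing in $\delta$. Comparison of solutions gives

$$\rho(\delta-K\epsilon^2)\le P-\omega_0\le\rho(\delta+K\epsilon^2), \tag{2}$$

with $K$ independent of $\delta$ and $\Delta$. (Should $\vartheta/t$ not converge, this holds for all its limit points.) Each plateau of the oscillator therefore contains the reduced plateau shortened by $K\epsilon^2$ at both ends, and lies within the reduced plateau lengthened by as much. Reversing time and adding $\pi$ to $\theta$ shows that the slope $s=\rho/\Delta$ is unchanged under $(\delta,\Delta)\to(-\delta,-\Delta)$. We may thus take $\Delta>0$.

Our first result concerns the Farey tree.

*Let the tone have two partials $k<l$ with $c_kc_l\neq0$, and put $\lambda=l/k-1$. Let $p$ and $q$ be coprime positive integers with sum $r$. For small $\epsilon/\Delta$, the plateau at $P=(p\omega_k+q\omega_l)/(pk+ql)$ has width*

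$$4|C_{pq}(\lambda)|\left(\frac{pk+ql}{\lambda\Delta}\right)^{r-1}\left|\frac{c_k}2\right|^p\left|\frac{c_l}2\right|^q+O\!\left(\frac{\epsilon^{r+1}}{\Delta^r}+\epsilon^2\right), \tag{3}$$

*where $C_{pq}$ is a polynomial with at most $r-2$ positive zeros. Unless $\lambda$ is one of these zeros, this plateau is the widest between its two Farey parents once $\epsilon/\Delta$ and $\Delta(\Delta/\epsilon)^{r-2}$ are small enough.*

We begin the proof with an argument that applies to any tone. Put $\mu=\epsilon/\Delta$ and $\sigma=\delta/\Delta$, and use $\theta$ as time, so that $d\phi/d\theta=\sigma+O(\mu)$. Averaging to order $r$ produces only harmonics that are sums of at most $r$ of the angles $\pm(j\phi-\theta)$. The nonconstant ones resonate at a finite set $R$ of values of $\sigma$.

Cover a bounded range of $\sigma$ by finitely many overlapping closed intervals, each containing exactly one point $s_*$ of $R$. A plateau has length $O(\mu)$ in $\sigma$, so it lies within one of these intervals. There the harmonics that do not resonate at $s_*$ have divisors bounded away from zero. A substitution $\phi=\chi+H(\chi,\theta)$, smooth in $\sigma$, removes them through order $r$. The angle $\psi=\chi-s_*\theta$ then obeys

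$$\frac{d\psi}{d\theta}=g(\psi,\sigma)+O(\mu^{r+1}),\qquad \partial_\sigma g=1+O(\mu),$$

with $g$ periodic in $\psi$.

Without the remainder, the mean velocity of $\psi$ is zero when $g$ has a zero. Otherwise it is the harmonic mean of $g$, which increases strictly with $\sigma$. The remainder is bounded by the effect of changing $\sigma$ by $O(\mu^{r+1})$. Hence all plateaus with slopes outside $R$ have length $O(\mu^{r+1})$ in $\sigma$, uniformly. To the same accuracy, the plateau at $s_*$ is the set of $\sigma$ for which $g$ has a zero. Suppose that the first $\psi$-dependent term of $g$ has order $r$ and is a single harmonic $\Gamma+\bar\Gamma$. The width in $\delta$ is then $4\Delta|\Gamma|+O(\Delta\mu^{r+1})$, with $|\Gamma|$ evaluated at $\sigma=s_*$.

To find $\Gamma$, write $X_j=-c_je^{i(j\chi-\theta)}/(2\Delta)$, so that the forcing is $\sum_jX_je^{ijH}$ plus its conjugate. In the cases we need, $\Gamma$ consists of products of $r$ factors $X_j$ with no conjugates. We may therefore discard every term containing a conjugate, which leaves, through order $r$,

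$$(s_*\partial_\chi+\partial_\theta)H=\sum_jX_je^{ijH}-\Gamma . \tag{4}$$

Now take two partials and $s_*=r/(pk+ql)$. With $\nu=(l-k)/(pk+ql)$, we have $ks_*-1=-q\nu$ and $ls_*-1=p\nu$. A combination of the two angles resonates only if its coefficients are a multiple of $(p,q)$, so $\Gamma$ is proportional to $X_k^pX_l^q$. Set

$$w=e^{-ikH},\qquad x=kX_k/\nu,\qquad y=kX_l/\nu,\qquad \Gamma=(\nu/k)\,C_{pq}\,x^py^q .$$

Equation (4) becomes, through degree $r$,

$$(qx\partial_x-py\partial_y)w=x+y\,w^{-\lambda}-C_{pq}x^py^q,\qquad w(0,0)=1. \tag{5}$$

This determines recursively all coefficients of $w$ of degree below $r$, and identifies $C_{pq}$ as the coefficient of $x^py^{q-1}$ in $w^{-\lambda}$. Inserting $\Gamma$ into the width, and using (2), gives (3).

By induction, a coefficient of $w$ of degree $d\ge1$ is a polynomial in $\lambda$ of degree at most $d-1$, and the corresponding coefficient of $w^{-\lambda}$ has degree at most $d$. So $C_{pq}$ has degree at most $r-1$. At $\lambda=0$ the solution is $w=1+x/q-y/p$, and $C_{pq}(0)=0$. The derivative of $w^{-\lambda}$ with respect to $\lambda$ is there $-\ln w$, whence

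$$C_{pq}'(0)=(-1)^p\frac{(r-2)!}{p!\,(q-1)!\,q^p\,p^{\,q-1}}\neq0 .$$

The polynomial thus has a simple zero at the origin and at most $r-2$ others.

Finally, the Farey parents are the pairs $(p_1,q_1)$ and $(p_2,q_2)$ of nonnegative integers with sum $(p,q)$ and determinant $\pm1$. Every resonance strictly between them is a combination of the two with positive integer coefficients, so $(p,q)$ is the only one of order at most $r$. The other plateaus between them are all bounded by the error term of (3). This completes the proof.

The recursion gives $C_{11}=-\lambda$, $C_{21}=\lambda(\lambda+1)/2$, and $C_{12}=-\lambda/2$, so the first two generations have no exceptions. In particular, the selection made in Ref. [4] is correct for every oscillator with $c_kc_{k+1}\ne0$ when $\epsilon\ll\Delta\ll\omega_0$. The daughter has leading width $(2k+1)|c_kc_{k+1}|/\Delta$. For successive partials $\lambda=1/k$, so the Farey ordering conjectured in Ref. [7] holds, in the regime stated, down to any given depth once $k$ is large enough.

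Equation (4) also gives the daughters of a tone with any number of partials. Take $r=2$ and $s_*=2/(2m+1)$. The first-order solution is $H=\sum_jX_j/[i(js_*-1)]$. The resonant second-order term is

$$\Gamma=\sum_{j+j'=2m+1}\frac{(2m+1)\,j}{j'-j}\,X_jX_{j'}=-\frac{2m+1}{2}\sum_{j+j'=2m+1}X_jX_{j'},$$

where the last step follows on symmetrizing in $j$ and $j'$. The plateau of slope $1/(m+\frac12)$ therefore has leading width

$$\frac{2m+1}{2\Delta}\,\Big|\sum_{j+j'=2m+1}c_jc_{j'}\Big| . \tag{6}$$

The sum is a coefficient of $Q^2$. For three partials, the lower pair assumed in Ref. [4] gives the wider daughter precisely when $(2k+1)|c_k|>(2k+3)|c_{k+2}|$. For an even number $N$ of successive partials with equal $c_j$, the sum has $N-|2m+1-(2k+N-1)|$ terms. The width is then greatest at $2m+1=2k+N-1$, which recovers the slope of Ref. [8] without noise or a threshold.

Pitch-shift lines, however, pass through $\Delta=0$, where the condition $\epsilon\ll\Delta$ fails. Our second result shows that the daughter does not survive there.

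*For two partials $k$ and $k+1$, and any ratio $\epsilon/\Delta$, every slope strictly between $1/(k+1)$ and $1/k$ requires*

$$\frac{\Delta}{k+1}-K\epsilon^2<\delta+|c_k|-|c_{k+1}|<\frac{\Delta}{k}+K\epsilon^2. \tag{7}$$

To see this, put $u_j=j\phi-\theta+\arg c_j$ and $D=\delta+|c_k|-|c_{k+1}|$. In the reduced equation, $\dot u_k\ge kD-\Delta$ whenever $u_k\equiv\pi$. If $D\ge\Delta/k$, then $u_k$ is bounded below and $s\ge1/k$. Likewise, $\dot u_{k+1}\le(k+1)D-\Delta$ whenever $u_{k+1}\equiv0$, so $D\le\Delta/(k+1)$ implies $s\le1/(k+1)$. Equation (2) now gives (7).

Apart from the margins $K\epsilon^2$, the daughter and all its descendants share a window of length $\Delta/[k(k+1)]$. For $k=6$ and a shift of 20 Hz, this is less than 0.5 Hz. No plateau of slope $1/(k+\frac12)$ retains a width of order $\epsilon$ as $\Delta\to0$.

To find the plateaus that do, we return to an arbitrary number of partials and write $Q(e^{i\phi})=A(\phi)e^{i\Psi(\phi)}$. Here $A$ is the envelope of the sound as weighted by the oscillator, and

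$$f=\delta-A\cos(\Psi-\theta).$$

From now on we assume that $\Psi'>0$ wherever $A>0$. This holds for every symmetric spectrum, for which $\Psi'$ is constant. It also holds for any fixed pattern of weights at high enough harmonic numbers, because $\Psi'$ is bounded and multiplying $Q$ by $z$ raises it by one. The center of the staircase is topological.

*Suppose that $A_{\min}>0$, and let $W$ be the number of zeros of $Q$ in the unit disk, counted with multiplicity. For either sign of $\Delta$,*

$$P=\omega_0+\frac{\Delta}{W}\qquad\text{whenever}\qquad\left|\delta-\frac{\Delta}{\Psi'(\phi)}\right|\le A(\phi)-K\epsilon^2\ \text{ for all }\phi . \tag{8}$$

Indeed, in the reduced equation the angle $v=\theta-\Psi(\phi)$ obeys $\dot v=\Delta-\Psi'(\delta-A\cos v)$. If $|\delta-\Delta/\Psi'|\le A$, then $\dot v\ge0$ at $v=0$ and $\dot v\le0$ at $v=\pi$, so $v$ is trapped between these values. By the argument principle, $\Psi-W\phi$ is periodic. Hence $W\phi-\theta$ is bounded and $\rho=\Delta/W$. Applying this at $\delta\pm K\epsilon^2$ proves (8).

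A single oscillator of fixed tuning therefore follows a straight pitch-shift line through the harmonic point, and this plateau keeps a width close to $2A_{\min}$. If one weight exceeds the sum of the others in modulus, Rouché's theorem makes $W$ the harmonic number of that partial.

For $|\delta|>A_{\min}$ the phase slips in the troughs of the envelope. Call the maximal intervals on which $A>|\delta|$ *lobes*, and number those of one period $1,\ldots,L$ from left to right. On the closure of lobe $i$ define

$$\gamma=\arccos\frac{|\delta|}{A},\qquad\alpha_i=\min(\Psi-\gamma),\qquad\beta_i=\max(\Psi+\gamma),$$

and set

$$T_i(\theta)=\max\left\{\theta,\ \beta_i+2\pi\left\lfloor\frac{\theta-\alpha_i}{2\pi}\right\rfloor\right\}.$$

A lobe is *long* if $\beta_i-\alpha_i>2\pi$. The *locking range* consists of $|\delta|\le A_{\min}$ together with all $\delta$ that have a long lobe. For an envelope with one peak per period it is, up to endpoints, the range in which the reduced equation locks to the unshifted tone at every value of $\theta$.

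Choose the period so that lobe $L$ is long. Then $T_L(\theta)>\theta$, and all values of $T_L$ equal $\beta_L$ modulo $2\pi$. A positive integer $m$ is therefore defined by

$$T_L\circ\cdots\circ T_1(\beta_L)=\beta_L+2\pi m. \tag{9}$$

With a single lobe, $m=\lfloor(\beta-\alpha)/2\pi\rfloor$. The rest of the staircase is as follows.

*For all but finitely many $\delta$ in the locking range with $|\delta|>A_{\min}$, and all sufficiently small $\Delta>0$, the reduced equation has exactly*

$$s=\frac1m\quad\text{if }\delta>0,\qquad\qquad s=0\quad\text{if }\delta<0. \tag{10}$$

We exclude those $|\delta|$ that are critical values of $A$, and those that make some $\beta_i-\alpha_{i'}$ a multiple of $2\pi$. The former are finite in number because $A^2$ is a trigonometric polynomial. So are the latter, because between critical values each $\beta_i-\alpha_{i'}$ is bounded and strictly decreasing in $|\delta|$.

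The proof uses barriers for the equation $\Delta\,d\phi/d\theta=f$, with $\phi$ drawn horizontally. Let $\phi=B(\theta)$ be nondecreasing and Lipschitz on a compact interval. If $f<0$ on its graph, no orbit crosses it from left to right. If $f>0$ on its graph, no orbit crosses it from right to left once $\Delta$ is so small that $\Delta B'<f$.

Each lobe carries such a curve. Let $\alpha$ be attained at $\phi_1$ and $\beta$ at $\phi_2$. Both points are interior, since $\gamma$ has infinite slope at the ends of the lobe. Both $\Psi+\gamma$ and $\Psi-\gamma$ are at least as large at $\phi_2$ as at $\phi_1$, so the same is true of $\Psi$, and $\phi_1\le\phi_2$. For small $\eta>0$, define the *spine* to rise vertically from $(\phi_1,\alpha+\eta)$ to the curve $\theta=\Psi(\phi)$, follow that curve to $\phi_2$, and rise vertically to $\beta-\eta$. It lies in the region $|\theta-\Psi|<\gamma$.

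Suppose first that $\delta<0$. On a vertical line where $A<|\delta|$ we have $f<0$, so $\phi$ is bounded above. On the spine of the long lobe, raised by $\pi$, we have $f>0$. This spine is more than $2\pi$ tall. An orbit on its right is therefore still to the right of $\phi_1$ at the height where the next copy, $2\pi$ higher, begins. By repetition $\phi$ is also bounded below, and $s=0$.

Now let $\delta>0$. Draw a vertical line in each gap between lobes, at a point where $A<\delta$. Orbits cross these lines only to the right. Let an orbit cross the line before lobe $i$ at $\theta_0\not\equiv\alpha_i$. We claim that it crosses the next line at a value $\theta_1$ that tends to $T_i(\theta_0)$ as $\Delta\to0$.

By periodicity we may take $\alpha<\theta_0<\alpha+2\pi$, so that $T_i(\theta_0)=\max(\theta_0,\beta)$. Since $f<0$ on the spine, $\theta_1\ge\max(\theta_0,\beta-\eta)$. For the opposite bound, define on the lobe

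$$\Theta(\phi)=\eta+\max\Big\{\theta_0,\ \max_{\phi'\le\phi}\big[\Psi(\phi')+\gamma(\phi')\big]\Big\},$$

and extend it by constants to the two lines. Because $\Psi$ increases, $\gamma\le\pi/2$, and $\theta_0<\alpha+2\pi$, for small $\eta$ we have

$$\Psi+\gamma<\Theta<\Psi-\gamma+2\pi$$

on the lobe. Hence $f>0$ along the whole graph of $\Theta$. The same holds for a close smooth approximation with positive derivative, whose inverse is a barrier. The orbit stays to the right of this barrier, so $\theta_1\le\max(\theta_0,\beta)+2\eta$ for small $\Delta$. This proves the claim.

The passage maps $\theta_0\mapsto\theta_1$ are monotone, so they converge locally uniformly away from the points $\alpha_i$ modulo $2\pi$. The successive images of $\beta_L$ in (9) are each congruent to some $\beta_{i'}$, and thus avoid those points. Moreover, the composition in (9) is constant near $\beta_L$. For small $\Delta$, passage through a whole period consequently maps a small interval about $\beta_L$ into its translate by $2\pi m$. Thus $\theta$ gains $2\pi m$, with bounded total error, for each $2\pi$ gained by $\phi$. This proves (10).

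The edges of the steps scale with $\epsilon$. By monotonicity in $\delta$ and by (2), the full oscillator has these exact slopes on any closed interval of $\delta/\epsilon$ inside a step, once $\epsilon$ and $\Delta/\epsilon$ are small enough. In that limit the slopes $0$ and $1/m$ fill the whole locking range. On a step with $m<k$, the response satisfies $mP=\omega_k-(k-m)\omega_0$. For example, $m=k-1$ gives $mP=2\omega_k-\omega_{k+1}$. The oscillator behaves as if locked to a combination tone that is absent from its input.

The staircase is explicit for the amplitude-modulated tones used in pitch experiments. Let the carrier be harmonic $n$ and the modulation depth be $0<M\le1$. Suppose that $Z_j$ is the same for the three partials, as it is approximately for an oscillator sensitive during a brief part of its cycle. Then $\Psi=n\phi$ and $A=c(1+M\cos\phi)$, up to the origin of $\theta$. By symmetry $\alpha=-\beta$, so $m=\lfloor\beta/\pi\rfloor\le n$.

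For $1\le j\le n$, the inequality $\beta>\pi j$ holds exactly when some $\phi\le\pi j/n$ in the lobe has $\gamma(\phi)>\pi j-n\phi$. Equivalently, $\delta<h_j$, where

$$h_j=\max_{0\le\tau\le\pi/2}A\!\left(\frac{\pi j-\tau}{n}\right)\cos\tau .$$

These numbers are the heights of the successive half-waves of the waveform $A(\phi)\cos n\phi$ after its central peak. The full staircase for small $\Delta>0$ is given in Table I. Its central step is the first pitch-shift effect, and every other nonzero slope is steeper.

**Table I.** Slopes for an amplitude-modulated tone as $\Delta\to0^+$. For negative shifts, reverse the sign of $\delta$.

| Detuning of the oscillator | Slope $s$ |
|---|---|
| $-h_1<\delta<-A_{\min}$ | $0$ |
| $-A_{\min}<\delta<h_n$ | $1/n$ |
| $h_{m+1}<\delta<h_m$, for $m=n-1,\ldots,1$ | $1/m$ |

To turn a staircase into a pitch, we need an assumption about how it is read. Suppose that a bank of oscillators has natural frequencies spread uniformly over the locking range, and that the pitch is their mean response frequency. Averaging Table I gives, for both signs of the shift,

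$$\bar s=\frac1{2h_1}\left[\frac{h_n+A_{\min}}{n}+\sum_{m=1}^{n-1}\frac{h_m-h_{m+1}}{m}\right]. \tag{11}$$

This has a simple limit for large $n$. If the lobe is $|\phi|<\phi_\delta$, then $n\phi_\delta\le\beta\le n\phi_\delta+\pi/2$, so $n/m\to\pi/\phi_\delta$. Since $m\ge1$, we also have $n/m\le2\pi/\phi_\delta$. This bound is integrable, because $|d\delta|=cM\sin\phi_\delta\,d\phi_\delta$. Dominated convergence, with $h_1\to c(1+M)$, yields

$$b=n\bar s-1\ \longrightarrow\ \left[\frac\pi2\int_0^\pi\frac{\sin\phi}{\phi}\,d\phi-2\right]\frac{M}{1+M}\approx0.909\,\frac{M}{1+M}. \tag{12}$$

The excess slope is positive and contains no adjustable parameter. Unlike the value $1/(2n-1)$ of Ref. [4], it does not vanish at high harmonic numbers.

The other half of the second effect follows from the same formula. For a carrier frequency $\omega_c$, the mean response is $\omega_0+\bar s(\omega_c-n\omega_0)$. Widening the spacing $\omega_0$ at fixed carrier therefore lowers it at the rate $b$.

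Equations (3) and (6)–(10) are theorems about weakly forced, noiseless oscillators. Equations (11) and (12) describe perception only if the averaging assumption is right, and they give only the slope at the harmonic point. We have not compared their magnitude with listening data. Nor do they exclude a contribution from cochlear combination tones [9,10], which would add lower powers to $Q$. They show that mode locking alone can produce both parts of the second effect with the observed signs.

The staircase itself can be tested without that assumption, in a forced electronic oscillator or in regularly firing auditory neurons such as the chopper units proposed as a stage in pitch extraction [15]. A unit detuned by more than $A_{\min}$, but still within its locking range, should follow a small shift in one direction with slope $1/m$ and ignore a small shift in the other. Its transitions from one slope to the next should occur at the half-wave heights of the weighted stimulus. Such measurements would show whether the resonances of a single oscillator are the ones that the auditory system uses.

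---

[1] H. von Helmholtz, *Die Lehre von den Tonempfindungen* (Vieweg, Braunschweig, 1863).

[2] J. L. Goldstein, J. Acoust. Soc. Am. **54**, 1496 (1973).

[3] R. Meddis and M. J. Hewitt, J. Acoust. Soc. Am. **89**, 2866 (1991).

[4] J. H. E. Cartwright, D. L. González, and O. Piro, Phys. Rev. Lett. **82**, 5389 (1999).

[5] E. de Boer, in *Handbook of Sensory Physiology*, Vol. V/3 (Springer, Berlin, 1976).

[6] J. F. Schouten, R. J. Ritsma, and B. L. Cardozo, J. Acoust. Soc. Am. **34**, 1418 (1962).

[7] J. H. E. Cartwright, D. L. González, and O. Piro, Phys. Rev. E **59**, 2902 (1999).

[8] D. R. Chialvo, O. Calvo, D. L. González, O. Piro, and G. V. Savino, Phys. Rev. E **65**, 050902(R) (2002).

[9] G. F. Smoorenburg, J. Acoust. Soc. Am. **48**, 924 (1970).

[10] F. Gomez and R. Stoop, Nat. Phys. **10**, 530 (2014).

[11] J. Guckenheimer, J. Math. Biol. **1**, 259 (1975); Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, Berlin, 1984).

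[12] V. I. Arnold, Russ. Math. Surv. **38**(4), 215 (1983).

[13] J. Guckenheimer and Yu. Ilyashenko, Moscow Math. J. **1**, 27 (2001); R. Huzak and H. Jardón-Kojakhmetov, arXiv:2103.05989.

[14] H. Yamaguchi and M. Asano, arXiv:2602.21451.

[15] L. Wiegrebe and R. Meddis, J. Acoust. Soc. Am. **115**, 1207 (2004).
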